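\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Bunch}{\mathrm{Bunch}}
\newcommand{\calC}{\mathcal{C}}

\title{One Highway per Cluster:\\ A Short Proof of Poly-Logarithmic Universal Steiner Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\rho$-approximate universal Steiner tree (UST) is a spanning tree that connects every set of terminals to a fixed root at no more than $\rho$ times the optimal cost. Busch, Chen, Filtser, Hathcock, Hershkowitz and Rajaraman (FOCS 2023) computed $O(\log^7 n)$-approximate USTs in general graphs. Their proof combines dangling nets, a randomized algorithm for cluster aggregation, and an earlier reduction from USTs to strong sparse partition hierarchies.

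We give a short, self-contained proof. It rests on one combinatorial statement about paths in a rooted forest, which follows from counting triples. Applied bottom-up, this statement builds the hierarchy. Applied top-down, it builds the tree. The resulting algorithm is deterministic, and its approximation ratio is $O(\log^5 n/\log\log n)$.
\end{abstract}

\section{Introduction}

Suppose that a server must fix a routing tree before it learns which clients it will serve. Once a set of clients appears, the server pays for the part of the tree that reaches them. We would like this payment to be close to the cost of the best network designed for those clients alone, whoever they turn out to be. Jia et al.~\cite{JLNRS05} formalized this goal as follows.

\begin{definition}[Universal Steiner Tree]
Let $G=(V,E,w)$ be a connected edge-weighted graph with root $r$. For $S\subseteq V$, let $\OPT_S$ be the least weight of a tree in $G$ containing $S$. For a spanning tree $T$ of $G$, let $T\{S\}$ be the smallest subtree of $T$ containing $S$. We call $T$ a $\rho$-approximate UST if $w(T\{S\})\le\rho\cdot\OPT_S$ whenever $r\in S$.
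\end{definition}

On $n$-vertex graphs, $\rho=\Omega(\log n)$ is necessary \cite{JLNRS05}, and $O(\log^2 n)$ is achievable if $G$ is a complete graph with metric weights \cite{GHR06}. For general graphs, Busch et al.~\cite{BDRRS12} obtained $2^{O(\sqrt{\log n})}$. The first poly-logarithmic bound, $O(\log^7 n)$, is the main theorem of \cite{BCFHHR23}. We know of no later improvement or simplification of it.

\subsection{Poly-Logarithmic USTs}

We prove that theorem, with a smaller exponent and without randomness.

\begin{theorem}\label{thm:main}
For every connected edge-weighted graph and every root, an $O(\log^5 n/\log\log n)$-approximate UST can be computed in deterministic polynomial time.
\end{theorem}

The only outside tools in the proof are Hoeffding's inequality and the method of conditional expectations. We treat general graphs only, and do not revisit the additional bounds of \cite{BCFHHR23} for bounded pathwidth and doubling dimension. Throughout the paper,
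\[
L:=\lceil 5\log_2 n\rceil .
\]

\subsection{Hierarchies and Trees via Highways}

As in \cite{BDRRS12,BCFHHR23}, we pass through a hierarchy of partitions. The \emph{strong diameter} of $C\subseteq V$ is the diameter of the induced graph $G[C]$.

\begin{definition}[Strong Sparse Partition Hierarchy]
A $\gamma$-hierarchy is a sequence $\calC_0,\dots,\calC_k$ of partitions of $V$ into clusters, from the singletons to $\{V\}$, in which each partition coarsens the previous one and the clusters of $\calC_i$ have strong diameter at most $\gamma^i$. It is $(\alpha,\tau)$-sparse and padded if, for every $i$:
\begin{itemize}
\item \textbf{Sparsity:} every ball of radius $\gamma^i/\alpha$ in $G$ meets at most $\tau$ clusters of $\calC_i$;
\item \textbf{Padding:} the ball of radius $\gamma^i/\alpha$ around $r$ meets only one cluster of $\calC_i$.
\end{itemize}
\end{definition}

Our first step recovers the hierarchies of \cite{BCFHHR23}, with the same asymptotic parameters.

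\begin{theorem}\label{thm:hier}
A $\gamma$-hierarchy that is $(\alpha,\tau)$-sparse and padded, for $\alpha=12L$, $\tau=4L$ and $\gamma=12L^2$, can be computed in deterministic polynomial time.
\end{theorem}

Our second step turns a hierarchy into a tree. It does not need sparsity.

\begin{theorem}\label{thm:tree}
Given a $\gamma$-hierarchy with $\gamma\ge 3L+2$, one can compute in deterministic polynomial time a spanning tree $T$ of $G$ such that $d_T(u,v)\le5\gamma^i$ whenever $u$ and $v$ share a cluster of $\calC_i$.
\end{theorem}

Both steps use the same object. In a rooted forest, an \emph{upward path} leads from a vertex to an ancestor, possibly the vertex itself. Its last vertex is its \emph{top}.

\begin{definition}[Highway System]
Let $F$ be a rooted forest whose vertices are partitioned into \emph{blocks}, which need not be connected in $F$. A highway system is a family of upward paths, called \emph{highways}, each labelled with a \emph{round} in $\{1,\dots,L\}$, such that:
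\begin{itemize}
\item \textbf{Uniqueness:} every block meets exactly one highway;
\item \textbf{Progress:} the top of each highway is a root, or its parent lies in a block whose highway has an earlier round.
\end{itemize}
\end{definition}

A highway may cross many blocks, and it may leave a block and return to it.

\begin{theorem}\label{thm:highway}
Every rooted forest on at most $n$ vertices, with any partition into blocks, has a highway system. One can be computed in deterministic polynomial time.
\end{theorem}

\subsection{Additional Related Work}

\paragraph*{Hierarchies.} The plan of coarsening a partition toward randomly shifted centers, with an additive error that the shifts absorb, is due to \cite{BCFHHR23}. It builds on the random shifts of Miller, Peng and Xu \cite{MPX13} and on Filtser's analysis of their sparsity \cite{Fil20}. Geometrically distributed shifts appear in \cite{FGV21}. We control sparsity with the bunches of Thorup and Zwick \cite{TZ05}, for which deterministic constructions go back to \cite{RTZ05}.

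\paragraph*{Trees.} The top-down recursion that hands each cluster a shortest path, and the name ``highway'' for that path, come from the split-and-join algorithm of \cite{BDRRS12}. Chang et al.~\cite{CCLST25} use a closely related recursion, through their preservable sets of shortest paths, for spanning tree covers of doubling graphs. The level-by-level accounting in Section~\ref{sec:combine} follows \cite{JLNRS05,BDRRS12}.

\paragraph*{Highway Systems.} The paths $Q_v$ of Section~\ref{sec:highway} are essentially the maximal internally disjoint prefixes of \cite{BCFHHR23}. Removing a constant fraction of the conflicts in each round is in the spirit of Luby's independent set algorithm \cite{Lub86}, and choosing a pivot by averaging over triples is in the spirit of \cite{vZW09}. To our knowledge, Theorem~\ref{thm:highway} and its use for both steps are new.

\section{Overview of Challenges and Intuition}

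Both steps ask for the same thing. We have small clusters and a shortest path forest that ignores them, and we must send each cluster toward the roots as a unit. Its vertices may prefer different paths. Moving from one path to another inside a cluster costs about a cluster diameter, so the number of such moves has to be small.

\paragraph*{Previous Approach.} The known proof meets this difficulty twice and solves it in two ways. To build the hierarchy, \cite{BCFHHR23} attach a dangling net to the graph, take its sparsity from \cite{Fil20}, and grow regions around the net points in a randomized round-robin process. To build the tree, they invoke \cite{BDRRS12}, which routes in the graph of contracted clusters. Paths found there may be long in $G$, and bounding their length costs a factor $\alpha\tau$.

\paragraph*{Our Approach.} A highway system does both jobs. Every vertex reaches a root along at most $L$ highways, each of which is a shortest path. For the hierarchy, we merge the clusters that reach the same root. For the tree, we keep the highways themselves. The factor $\alpha\tau$ no longer appears, which is why the exponent drops from $7$ to $5$. Dangling nets also become unnecessary: at every scale, the roots reached from near a vertex $x$ lie in one fixed small set, the bunch of $x$.

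\section{Notation, Conventions and Preliminaries}

\paragraph*{Graphs.} We write $d_H$ for distance in a graph $H$, and $d$ for $d_G$. Balls are closed. We assume that $n\ge2$ and that all edge weights are at least $1$; for USTs this loses nothing, since we may contract zero-weight edges and rescale. Running times are polynomial in the length of the input.

\paragraph*{Routes.} Fix a highway system. A \emph{route} from a vertex $v$ first \emph{jumps} to any vertex of $v$'s block that lies on the block's highway. It then follows that highway to its top. If the top is a root, the route ends. Otherwise it crosses the edge to the parent and repeats.

By Progress, a route makes at most $L$ jumps. By Uniqueness, its sequence of highways depends only on the block where it starts. We call the root where it ends the \emph{destination} of that block. All blocks visited by a route have the same destination.

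\begin{lemma}\label{lem:route}
Suppose that $F$ has edge weights $w$, and that a function $\phi$ satisfies $\phi(v)=w(v,u)+\phi(u)$ whenever $u$ is the parent of $v$. If $\phi$ varies by at most $\Delta$ on each block, then the edges of any route from $v$ to $p$ have total weight at most $\phi(v)-\phi(p)+L\Delta$.
\end{lemma}
\begin{proof}
Each edge lowers $\phi$ by its weight, and each of the at most $L$ jumps raises $\phi$ by at most $\Delta$.
\end{proof}

\paragraph*{Bunches.} Given integer \emph{ranks} $h(v)$, the bunch \cite{TZ05} of a vertex $x$ is
\[
\Bunch(x):=\{p\in V : d(x,p)<d(x,q)\text{ for every $q$ with }h(q)>h(p)\}.
\]
The following bound is standard. We include a proof for completeness.

\begin{lemma}\label{lem:bunch}
One can compute in deterministic polynomial time ranks $h:V\to\{0,\dots,L\}$ such that $\Bunch(r)=\{r\}$ and $|\Bunch(x)|\le4L$ for every $x$.
\end{lemma}
\begin{proof}
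Set $h(r)=L$, and draw the other ranks independently with $\Pr[h(v)\ge j]=2^{-j}$ for $j\ge0$. For each $x$, list $V\setminus\{r\}$ by nondecreasing distance from $x$. Call a vertex a \emph{record} if no earlier vertex has larger rank. Every member of $\Bunch(x)\setminus\{r\}$ is a record. So it suffices to avoid the following bad events:
\begin{itemize}
\item for some $v\ne r$, we have $h(v)\ge L$;
\item for some $x$, all ranks on the list of $x$ are below $L$ and the list has at least $4L$ records.
\end{itemize}
For fixed $v$, the first has probability $2^{-L}\le n^{-5}$. For fixed $x$, reveal the ranks in list order and track their maximum $m$, initially $0$. Given the past, and given that the next vertex is a record, it raises $m$ with probability exactly $1/2$. The second event requires fewer than $L$ raises among the first $4L$ records. By Hoeffding's inequality, its probability is at most $\Pr[\mathrm{Bin}(4L,\frac12)\le L]\le e^{-L/2}\le n^{-3}$. The expected number of bad events is therefore at most $n^{-4}+n^{-2}<1$.

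To derandomize, identify all ranks that are at least $L$, and fix the ranks one at a time by the method of conditional expectations. Each conditional probability is computed by one scan of a list, tracking the joint distribution of $m$ and the number of records.
\end{proof}

\section{Hierarchies and Trees via Highways}

In this section we derive Theorems~\ref{thm:hier} and~\ref{thm:tree} from Theorem~\ref{thm:highway}.

\subsection{Bottom-Up: The Hierarchy}

\begin{proof}[Proof of Theorem~\ref{thm:hier}]
Fix the ranks of Lemma~\ref{lem:bunch}. The partition $\calC_0$ has the required properties, since balls of radius $1/\alpha$ are singletons. Given $\calC_i$, let $\Delta=\gamma^i$ and $R=5L\Delta$, and define
\[
\phi(v):=\min_{p\in V}\bigl(d(v,p)-R\,h(p)\bigr).
\]
Then $\phi\le0$ and $|\phi(u)-\phi(v)|\le d(u,v)$ for all $u,v$. Make $v$ a root if $\phi(v)=-R\,h(v)$. Otherwise, let its parent $u$ be the next vertex on a shortest path from $v$ to a minimizing $p$, so that $\phi(v)=w(v,u)+\phi(u)$. As $\phi$ strictly decreases toward parents, this defines a rooted forest on $V$.

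Take a highway system for this forest, with the clusters of $\calC_i$ as blocks. For each destination $p$, let $C_p$ be the union of the blocks with destination $p$. These sets form $\calC_{i+1}$, which coarsens $\calC_i$.

\emph{Diameter.} Let $v\in C_p$. Take a route from $v$, and replace each jump by a path of length at most $\Delta$ inside its block. The resulting walk stays in $C_p$. Since $\phi(p)=-R\,h(p)$, Lemma~\ref{lem:route} gives
\begin{equation}\label{eq:key}
d_{G[C_p]}(v,p)\le\phi(v)+R\,h(p)+2L\Delta .
\end{equation}
The right side is at most $(5L^2+2L)\Delta\le6L^2\Delta$. Hence $C_p$ has strong diameter at most $12L^2\Delta=\gamma^{i+1}$.

\emph{Sparsity and padding.} Suppose that some $v\in C_p$ is within distance $\gamma^{i+1}/\alpha=L\Delta$ of a vertex $x$. For any $q$ with $h(q)>h(p)$, inequality~\eqref{eq:key} gives
\begin{align*}
d(x,p)&\le L\Delta+\phi(v)+R\,h(p)+2L\Delta\\
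&\le\phi(x)+R\,h(p)+4L\Delta\\
&\le d(x,q)-R\bigl(h(q)-h(p)\bigr)+4L\Delta\;<\;d(x,q).
\end{align*}
Thus $p\in\Bunch(x)$. The ball around $x$ therefore meets at most $4L$ clusters, and only one if $x=r$.

Once $\gamma^i/\alpha$ reaches the diameter of $G$, padding forces $\calC_i=\{V\}$. So the construction ends after polynomially many levels.
\end{proof}

\subsection{Top-Down: The Tree}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
We regard clusters of different levels as distinct. The \emph{children} of $C\in\calC_i$ are the clusters of $\calC_{i-1}$ inside it. We descend through the levels $i=k,\dots,0$, growing an edge set $T$ and a family of highways. On reaching level $i$, the following invariant holds.
\begin{quote}
Each $C\in\calC_i$ meets exactly one highway $H_C$ created so far. The edges of $H_C$ are in $T$, and $H_C$ is a shortest path in $G[C']$ for some $C'\supseteq C$.
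\end{quote}
Write $X_C$ for the set of vertices of $H_C$ in $C$. Initially $T$ is empty, and the only highway is the one-vertex path $r$.

\emph{Construction.} To process $C\in\calC_i$ with $i\ge1$, let $F$ be a shortest path forest of $G[C]$ whose roots are $X_C$. Let $W$ be the union of the children of $C$ that miss $X_C$. Take a highway system for the induced forest $F[W]$, with these children as blocks. For every vertex on a new highway, add to $T$ the edge to its parent in $F$.

The children outside $W$ meet only $H_C$. Each child inside $W$ meets exactly one highway, which is new and is a shortest path in $G[C]$. So the invariant holds at level $i-1$. At level $0$ it says that each vertex lies on exactly one highway. Thus every vertex other than $r$ has added one edge, and $|T|\le n-1$.

\emph{Distances.} We show by induction on $i$ that, for the final $T$,
\begin{equation}\label{eq:depth}
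d_T(v,X_C)\le2\gamma^i\qquad\text{for all }v\in C\in\calC_i .
\end{equation}
For $i=0$ we have $X_C=\{v\}$. For $i\ge1$, let $\Delta=\gamma^{i-1}$ and $\phi(u)=d_{G[C]}(u,X_C)$. Then $0\le\phi\le\gamma^i$, and $\phi$ varies by at most $\Delta$ on each child of $C$.

If $v\notin W$, then the child $A$ containing $v$ has $X_A\subseteq X_C$, so $d_T(v,X_C)\le2\Delta$ by induction.

If $v\in W$, follow a route from $v$ in $F[W]$. By induction, each jump within a child $A$ can be realized by a path in $T$ of length at most $2\Delta$ that ends in $X_A$. The route ends at a root of $F[W]$, whose parent $z$ in $F$ lies in $C\setminus W$. The edges of the route and the edge to $z$ are in $T$. By Lemma~\ref{lem:route}, together they weigh at most $\phi(v)-\phi(z)+L\Delta\le\gamma^i+L\Delta$. Adding the jumps, and applying the previous case to $z$, we get
\[
d_T(v,X_C)\le(\gamma^i+L\Delta)+2L\Delta+2\Delta=\gamma^i+(3L+2)\gamma^{i-1}\le2\gamma^i .
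\]
This proves~\eqref{eq:depth}.

Taking $C=V$ shows that $T$ connects every vertex to $r$. Since $|T|\le n-1$, it is a spanning tree. Finally, for $C\in\calC_i$ and $x,y\in X_C$, the invariant gives $d_T(x,y)\le d_{G[C']}(x,y)\le d_{G[C]}(x,y)\le\gamma^i$. With~\eqref{eq:depth}, any two vertices of $C$ are within distance $2\gamma^i+\gamma^i+2\gamma^i$ in $T$.
\end{proof}

\section{Constructing Highway Systems}\label{sec:highway}

We add highways one at a time. A block and its vertices are \emph{free} as long as the block meets no highway. For a free vertex $v$, let $Q_v$ be the longest upward path from $v$ that consists of free vertices. A \emph{conflict} is an ordered pair $(u,v)$ of free vertices, possibly equal, such that some block meets both $Q_u$ and $Q_v$. Adding a highway can only shorten these paths, so it creates no conflicts.

Algorithm~\ref{alg:highway} maintains a set $U$ of free vertices. For $u\in U$, we write $N(u)$ for the set of $v\in U$ such that $(u,v)$ is a conflict. This relation is symmetric, and $u\in N(u)$.

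\begin{algorithm}[h]
\caption{\texttt{Highway-System}}\label{alg:highway}
\DontPrintSemicolon
\For{rounds $j=1,\dots,L$}{
  Let $U$ be the set of free vertices.\;
  \While{$U\neq\emptyset$}{
    Choose $x\in U$ by the rule in the proof below.\;
    Delete $N(x)$ from $U$, and make $Q_x$ a highway of round $j$.\;
  }
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:highway}]
A new highway uses only free blocks, so no block ever meets two highways. If $v$ stays in $U$ when $x$ is chosen, then no block meets both $Q_v$ and $Q_x$, so $Q_v$ does not change. Hence every highway of round $j$ equals the path $Q_x$ as it was when round $j$ began. Its top is therefore a root, or has a parent whose block met a highway in an earlier round. This is Progress. It remains to choose $x$ so that no free block survives.

\emph{The rule.} Consider all triples $(x,u,v)$ with $u\in U$ and $x,v\in N(u)$. Call a triple \emph{good} if, walking up $Q_u$, we enter a block meeting $Q_x$ no later than we first enter a block meeting $Q_v$. In that case, making $Q_x$ a highway destroys the conflict $(u,v)$, because whatever remains of $Q_u$ shares no block with $Q_v$.

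At least one of $(x,u,v)$ and $(v,u,x)$ is good, so at least half of all triples are good. Hence there is an $x\in U$ such that at least half of the triples beginning with $x$ are good. We choose this $x$, which we can find by enumerating the triples.

\emph{The count.} Let $t$ be the number of triples beginning with the chosen $x$. They correspond to the conflicts $(u,v)\in U\times U$ with $u\in N(x)$. By symmetry, $t$ conflicts in $U\times U$ have $v\in N(x)$. So deleting $N(x)$ removes at most $2t$ conflicts from $U\times U$, and at least $t/2$ of the removed conflicts are destroyed.

Every conflict present at the start of a round is removed from $U\times U$ at exactly one step of that round. Thus each round destroys at least a quarter of the conflicts. As $(3/4)^5<1/4$, at most $(3/4)^Ln^2<1$ conflicts remain after $L$ rounds. A free vertex is in conflict with itself, so no block is free. This gives Uniqueness.
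\end{proof}

\section{Combining the Hierarchy and the Tree}\label{sec:combine}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the hierarchy of Theorem~\ref{thm:hier}. Since $\gamma=12L^2\ge3L+2$, we may compute from it the tree $T$ of Theorem~\ref{thm:tree}. Fix a terminal set $S\ni r$ with $|S|\ge2$, and write $\OPT=\OPT_S$. Let $s_i$ be the number of clusters of $\calC_i$ that meet $S$.

We connect $S$ inside $T$ level by level. Suppose that any two terminals in the same cluster of $\calC_i$ are already connected. If a cluster of $\calC_{i+1}$ has $c\ge1$ children meeting $S$, then $c-1$ paths of $T$ between terminals join them, each of length at most $5\gamma^{i+1}$. Therefore
\[
w(T\{S\})\le\sum_{i=0}^{k-1}5\gamma^{i+1}(s_i-s_{i+1}).
\]
We split the levels into three ranges.
\begin{itemize}
\item \textbf{Low levels, $\gamma^{i+1}\le\OPT/n$.} The differences $s_i-s_{i+1}$ are nonnegative and sum to less than $n$. So these levels contribute at most $5\,\OPT$ in total.

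\item \textbf{High levels, $\gamma^i\ge\alpha\,\OPT$.} Every terminal is within distance $\OPT\le\gamma^i/\alpha$ of $r$. Padding gives $s_i=s_{i+1}=1$, so these levels contribute nothing.

\item \textbf{Middle levels, $\OPT/(\gamma n)<\gamma^i<\alpha\,\OPT$.} Since $\alpha\le\gamma$, there are at most $3+\log_\gamma n$ of these. Traverse an optimal Steiner tree by a walk of length $2\,\OPT$. Mark its first vertex, and then each vertex that is more than $\gamma^i/\alpha$ along the walk from the previous mark. There are at most $1+2\alpha\,\OPT/\gamma^i\le3\alpha\,\OPT/\gamma^i$ marks, and the balls of radius $\gamma^i/\alpha$ around them cover $S$. Sparsity gives $s_i\le3\alpha\tau\,\OPT/\gamma^i$. So each middle level contributes at most $15\alpha\tau\gamma\,\OPT$.
\end{itemize}
The approximation ratio is thus at most
\[
5+15\alpha\tau\gamma\,(3+\log_\gamma n)=O\!\left(\frac{\log^5 n}{\log\log n}\right).\qedhere
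\]
\end{proof}

\section{Conclusion and Future Directions}

Poly-logarithmic USTs follow from a single statement about forests, used once to merge clusters and once to connect them. We close with two questions.
\begin{enumerate}
\item \textbf{A Smaller Scale Gap.} In $\gamma=\Theta(\log^2 n)$, one logarithm counts ranks and the other counts rounds. Theorem~\ref{thm:tree} needs only $\gamma\ge3L+2$. Can ranks and rounds be interleaved so that $\gamma=O(\log n)$, with $\alpha$ and $\tau$ unchanged? This would give ratio $O(\log^4 n/\log\log n)$.
\item \textbf{The Right Exponent.} The lower bound remains $\Omega(\log n)$. Can spanning trees of general graphs match the $O(\log^2 n)$ bound known for metrics \cite{GHR06}?
\end{enumerate}

\end{document}
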